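# The Birkhoff normal form is the linear term of the trace

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iantchenko, Sjöstrand and Zworski proved that the semiclassical trace invariants of a non-resonant closed orbit determine its quantum Birkhoff normal form. We give a simpler proof in the same generality. After division by the leading term, each invariant of the $k$-th iterate is a polynomial in $k$ and the numbers $(\lambda_j^k-1)^{-1}$, where $\lambda_j^{\pm1}$ are the Floquet multipliers. The part of this polynomial that is linear in $k$ is the normal form, written in a binomial basis. The proof needs neither Fried's theorem, nor Kronecker's theorem, nor an order-by-order reconstruction.

## 1. Introduction

### Previous results

Guillemin [G] proved that the wave trace invariants of an elliptic closed orbit determine its Birkhoff normal form. Zelditch [Z1, Z2] gave a more explicit proof and treated general non-degenerate closed geodesics. Iantchenko, Sjöstrand and Zworski [ISZ, Theorems 1, 3 and 4] proved the general semiclassical theorem, which is our subject.

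Guillemin and Paul [GP] gave another proof, written for elliptic orbits, using Hermite expansions and Wick symbols. Guillemin, Paul and Uribe [GPU] gave a short inductive proof for the related problem at the bottom of a well.

To my knowledge, the simplest proof of the general theorem is still that of [ISZ]. It starts from the existence of the normal form [IS] and the monodromy trace formula [SZ]. These two results define the objects in the statement. They are also our only inputs beyond standard semiclassical calculus. We use no lemma of [ISZ].

### What is new

Each step of the inverse argument is replaced by a more elementary one.

| Step | In [ISZ] | Here |
|---|---|---|
| Higher terms of the trace | Formal differentiation of divergent traces | Cyclicity of the trace and Taylor's formula |
| Recovering the multipliers | Fried's theorem [F], quoted | The identity (7) |
| Separating the coefficients | Kronecker's theorem, boundary values of holomorphic functions, comparison of decay rates | Linear independence of the sequences $k^r\Lambda^k$ |
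| Recovering the normal form | Nested inductions on powers of $h$ and of the energy | The closed formula (8) |
| Removing the test function | A further induction | Fourier inversion |

Two observations make this possible. First, $k$ is algebraically independent of $\lambda_1^k,\dots,\lambda_n^k$, so one can take the coefficient of $k$ in the trace. Second, substituting $z=h\zeta$ in the operator itself removes the energy parameter $z$ from the problem.

The whole proof is in §§3–5. In §6 we add an explicit bound on the number of iterates needed, and an example showing that our treatment of signs is sharp.

Several ingredients have precedents. Zelditch [Z1, Z2] observed that wave invariants are polynomials in the numbers $(1-\lambda_j)^{-1}$, and used dual complex coordinates for the three types of action. The cyclicity argument is Gaudin's proof of the thermal Wick theorem [Ga]. Expanding $\det(1-L^k)$ as an exponential sum is standard in work on cyclic resultants [F, HL].

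## 2. Statements

Pseudodifferential operators (PDOs) and Fourier integral operators (FIOs) are semiclassical, with amplitudes that expand in powers of $h$. FIOs have order $0$. We work microlocally near a fixed point, placed at $0\in T^*\mathbb R^n$.

We write $W\equiv W'$ if the two FIOs have phases and amplitudes with the same Taylor series at the base point, at $h=0$, and at $z=0$ when there is a parameter $z$. This relation is stable under composition [IS, §2].

### The normal form

A real symplectic matrix $L$ with eigenvalues $\lambda_1^{\pm1},\dots,\lambda_n^{\pm1}$ is *non-resonant* if no eigenvalue is negative and

$$\lambda^m\ne1\qquad\text{for all } m\in\mathbb Z^n\setminus\{0\}.\tag{1}$$

This is the hypothesis of [ISZ]. Write $\lambda_j=e^{\mu_j}$ with principal logarithms, choosing from each inverse pair the member with $\operatorname{Re}\mu_j>0$ or $\mu_j\in i(0,\pi)$. Order the $\mu_j$ by any fixed rule that keeps complex conjugates adjacent. Then the spectrum of $L$ determines $\mu$.

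In suitable real symplectic coordinates, $L$ is the time-one flow of $\langle\mu,\iota\rangle$. Here $\iota_j=u_jv_j$, and the linear forms $u_j,v_j$ are as follows.

* If $\mu_j>0$, then $u_j=x_j$ and $v_j=\xi_j$.
* If $\mu_{j+1}=\bar\mu_j$, then $u_j=\bar u_{j+1}=(x_j-ix_{j+1})/\sqrt2$ and $v_j=\bar v_{j+1}=(\xi_j+i\xi_{j+1})/\sqrt2$.
* If $\mu_j\in i(0,\pi)$, then $u_j=(x_j-i\epsilon_j\xi_j)/\sqrt2$ and $v_j=(\xi_j-i\epsilon_jx_j)/\sqrt2$, so that $\iota_j=\epsilon_j(x_j^2+\xi_j^2)/(2i)$.

In all cases $\{v_j,u_l\}=\delta_{jl}$ and $\{u_j,u_l\}=\{v_j,v_l\}=0$. The *Krein sign* $\epsilon_j=\pm1$ records the sense of rotation in an elliptic plane. Put $\epsilon=\prod\epsilon_j$, and let $I_j=\iota_j^w(x,hD)$ be the Weyl quantization of $\iota_j$.

**Existence of the normal form** [IS, Theorems 3.2, 4.4, 5.1]. *Let $U(z)$ be a smooth family of elliptic FIOs quantizing $\kappa_z$, where $\kappa_0(0)=0$ and $L=d\kappa_0(0)$ is non-resonant. There are a family of elliptic FIOs $C(z)$ and a formal series $G\in\mathbb C[[z,\iota,h]]$, with $\partial_\iota G(0)=\mu$ and $G(z,\iota(x,\xi),0)$ real, such that*

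$$U(z)\equiv C(z)^{-1}e^{-iG(z,I,h)/h}\,C(z).\tag{2}$$

Here $G(z,I,h)$ denotes any PDO with real principal symbol and the indicated Taylor series. The series $G$, taken modulo $2\pi h\mathbb Z$, is the *quantum Birkhoff normal form*. The classical Birkhoff normal form of $\kappa_0$ is $G(0,\iota,0)$.

### Fourier integral operators

Put $\operatorname{Tr}Z=\operatorname{tr}(\psi^wZ)$, where $\psi$ equals $1$ near $0$ and has small support. If the fixed point is unique, this is the ordinary trace modulo $O(h^\infty)$. Stationary phase, as in Lemma 1 below, gives for each $k\neq0$, uniformly for small $z$,

$$\operatorname{Tr}U(z)^k\sim e^{ikS(z)/h}\sum_{l\ge0}a_{lk}(z)h^l .\tag{3}$$

**Theorem A** ([ISZ, Theorem 3]). *For $U(z)$ as above, the Taylor series at $z=0$ of $S$ and of the $a_{lk}$, $k\ge1$, determine $G$ and $\epsilon$.*

Applied to $e^{-iS(z)/h}U(z)$, the theorem shows that the $a_{lk}$ alone determine $G+S(z)$, the normal form with the action removed.

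### Closed orbits

Let $X$ be $\mathbb R^{n+1}$ or a compact manifold of dimension $n+1$. Let $P(z)\in\Psi_h^{0,d}(X)$ be a smooth family of self-adjoint operators of principal type, with principal symbols $p(z)$. As in [ISZ], assume the following, for some $c_0>0$.

* The set $p(z)^{-1}(0)$ is compact. Near it the full symbol expands in powers of $h$, and $\partial_zp\le-c_0$.
* Outside a compact set, $|p(z)|\ge c_0\langle\xi\rangle^d$.
* There is a smooth family of simple closed orbits $\gamma(z)\subset p(z)^{-1}(0)$, and the linear Poincaré map of $\gamma(0)$ is non-resonant. In particular, $\gamma(z)$ is isolated among orbits of bounded period for small $z$.

Let $A_\gamma$ be a microlocal cutoff near $\gamma(0)$. Let $\chi\in C_c^\infty(\mathbb R)$ equal $1$ near $0$. Extend $\chi$ and $P$ almost analytically in $z$. For $\hat f\in C_c^\infty(\mathbb R\setminus0)$, put

$$\mathcal T(f)=\frac1\pi\operatorname{tr}\int_{\mathbb C} f(z/h)\,\bar\partial_z\big[\chi(z)\,\partial_zP(z)\,P(z)^{-1}\big]A_\gamma\,\mathcal L(dz).$$

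**The trace formula** [SZ, Theorem 2 and §7]. *For $K$ large, depending on $\operatorname{supp}\hat f$, and for cutoffs with sufficiently small supports,*

$$\mathcal T(f)=-\frac1{2\pi i}\sum_{0<|k|\le K}\int_{\mathbb R} f(z/h)\chi(z)\operatorname{Tr}\big(M(z)^{k-1}M'(z)\big)\,dz+O(h^\infty).\tag{4}$$

*The monodromy operator $M(z)$ is a microlocally unitary FIO quantizing the Poincaré map of $\gamma(z)$. Its phase in (3) is the action $S(z)=\oint_{\gamma(z)}\xi\,dx$.*

This leads to an expansion $\mathcal T(f)\sim\sum_{k\ne0}e^{ikS(0)/h}\sum_{l\ge0}d_{lk}(f)h^l$, which we derive in §5.

**Theorem B** ([ISZ, Theorem 4]). *The action $S(0)$ and the distributions $d_{lk}$, $k\ge1$, determine the quantum Birkhoff normal form $G$ of $M(z)$ at $z=0$, and the sign $\epsilon$. In particular, they determine the Birkhoff normal form of the Poincaré map of $\gamma(0)$.*

The action is needed only for the constant term of $G$. For $P(z)=-h^2\Delta+V-E-z$, the Helffer–Sjöstrand formula identifies $\mathcal T(f)$, up to sign, with the contribution of $\gamma$ to Gutzwiller's formula. This gives [ISZ, Theorem 1] as a special case.

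In [ISZ, (1.5)] the elliptic normal form is written with all angles in $(0,\pi)$ and one sense of rotation, which fixes the $\epsilon_j$. We allow arbitrary Krein signs. Their product is determined, but the individual signs need not be (§6).

## 3. The trace of a normal form

There is no parameter $z$ in §§3–4. Identities between traces hold modulo $O(h^\infty)$.

Say that a PDO has *weight* $\ge r$ if, for each $j<r$, the coefficient of $h^j$ in its Weyl symbol is $O(|(x,\xi)|^{2(r-j)})$. Weights add under composition, and $h$ and the $I_j$ have weight $\ge1$.

**Lemma 1.** *Let $W$ be an elliptic FIO quantizing $\kappa$, with $\kappa(0)=0$ and $\det(1-d\kappa(0))\neq0$. Let $A$ and $A'$ be PDOs.*

*(a) $\operatorname{Tr}(AW)$ has an expansion $e^{iS/h}\sum_l c_lh^l$. It depends only on the Taylor series of $A$ and the class of $W$ under $\equiv$, and not on the cutoff.*

*(b) If $A$ has weight $\ge r$, then $\operatorname{Tr}(AW)=O(h^r)$.*

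*(c) $\operatorname{Tr}(A'AW)=\operatorname{Tr}(AWA')$. Also $\operatorname{Tr}(C^{-1}WC)=\operatorname{Tr}W$ for every elliptic FIO $C$ whose canonical transformation fixes $0$.*

*These statements are uniform over compact smooth families.*

*Proof.* Let $a$ be the Weyl symbol of $\psi^wA$. Let $\phi(x,x',\theta)$ and $b$ be a phase and amplitude of $W$, with $\theta\in\mathbb R^e$. Up to a constant factor, the trace is

$$h^{-(3n+e)/2}\int e^{i(\langle x'-x,\xi\rangle+\phi(x,x',\theta))/h}\,a\big(\tfrac{x+x'}2,\xi;h\big)\,b(x,x',\theta;h)\,dx\,dx'\,d\xi\,d\theta .$$

The critical equations are $x=x'$, $\xi=\phi_x=-\phi_{x'}$ and $\phi_\theta=0$. They say that $(x,\xi)$ is a fixed point of $\kappa$. Linearizing them identifies the kernel of the Hessian with $\ker(1-d\kappa(0))=0$.

So stationary phase [H, Theorem 7.7.5] applies. Its $p$-th term involves finitely many derivatives of the phase, and derivatives of the amplitude of order at most $2p$, at the critical point. This proves (a) and (b).

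By cyclicity of $\operatorname{tr}$, the two differences in (c) are $\operatorname{tr}([\psi^w,A']AW)$ and $\operatorname{tr}((C\psi^wC^{-1}-\psi^w)W)$. In each, the first factor is a PDO with zero Taylor series, by the symbol calculus and Egorov's theorem respectively. Both differences vanish by the same expansion. ∎

Let $U$ have the normal form

$$G=-S+ch+\langle\mu,\iota\rangle+F(\iota,h),$$

where $F$ contains the terms of degree at least $2$ in $(\iota,h)$. Define polynomials $q_l$ in $m=(m_1,\dots,m_n)$ by

$$q=\sum_{l\ge1}h^lq_l(m)=-\frac ih\,F\big(-ih(m+\tfrac12),h\big),\tag{5}$$

where $\frac12$ is added to each component. Define a linear bijection $\mathcal E:\mathbb C[m]\to\mathbb C[y]$ and points $y(k)\in\mathbb C^n$ by

$$\mathcal E\binom m\alpha=y^\alpha,\qquad \binom m\alpha=\prod_j\binom{m_j}{\alpha_j},\qquad y_j(k)=\frac1{\lambda_j^k-1}.$$

We apply $\mathcal E$ to power series in $h$ coefficient by coefficient.

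**Proposition 2.** *For each $k\ge1$,*

$$\operatorname{Tr}U^k\sim\frac{\epsilon\,e^{ikS/h}e^{-ikc}}{\prod_j2\sinh(k\mu_j/2)}\;\big(\mathcal E e^{kq}\big)\big(y(k)\big).\tag{6}$$

*Proof.* Put $H=\langle\mu,I\rangle$ and $W=e^{-ikH/h}$. Let $\hat F$ be a PDO with compactly supported symbol, real principal symbol, and the Taylor series of $F(I,h)$. By (2) and Lemma 1,

$$\operatorname{Tr}U^k=e^{ikS/h}e^{-ikc}\operatorname{Tr}e^{-ik(H+\hat F)/h}.$$

*Step 1: $\operatorname{Tr}W=\epsilon/\prod_j2\sinh(k\mu_j/2)$.*

The operator $W$ is a tensor product, so we use a product cutoff. In the non-elliptic variables it is $\varphi\mapsto|\det B|^{1/2}\varphi\circ B$, where $B$ is a real matrix with eigenvalues $\lambda_j^{-k}$. Stationary phase for the phase $\langle Bx-x,\xi\rangle$ gives the trace $|\det B|^{1/2}/|\det(1-B)|$. This is the required product over those $j$.

In an elliptic variable, $\Omega_j=(x_j^2+h^2D_{x_j}^2)/2$ has eigenvalues $h(m+\frac12)$, $m\ge0$. With the cutoff $\chi(\Omega_j)$, the trace is

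$$\sum_{m\ge0}\chi\big(h(m+\tfrac12)\big)e^{-k\epsilon_j\mu_j(m+1/2)}=\frac{\epsilon_j}{2\sinh(k\mu_j/2)}+O(h^\infty),$$

by repeated summation by parts.

*Step 2: polynomials in the actions.*

Put $\mathsf u_j=u_j^w$, $\mathsf v_j=\frac ihv_j^w$ and $N_j=\mathsf u_j\mathsf v_j$. For all three types of block, the Poisson brackets of §2 give

$$[\mathsf v_j,\mathsf u_l]=\delta_{jl},\qquad I_j=-ih(N_j+\tfrac12),\qquad W\mathsf u_j=\lambda_j^{-k}\mathsf u_jW .$$

Let $g$ be a polynomial and $e_j$ the $j$-th unit vector. Then $\mathsf u_jg(N)\mathsf v_j=N_jg(N-e_j)$. Move $\mathsf u_j$ around the trace by Lemma 1(c), noting that fixed negative powers of $h$ are harmless. We obtain

$$\lambda_j^k\operatorname{Tr}\big(N_jg(N-e_j)W\big)=\operatorname{Tr}\big((N_j+1)g(N)W\big).$$

Take $g=\binom m\alpha$, divide by $\alpha_j+1$, and write $\tau_\alpha=\operatorname{Tr}\big(\binom N\alpha W\big)$. By Pascal's rule the identity becomes

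$$\lambda_j^k\tau_{\alpha+e_j}=\tau_{\alpha+e_j}+\tau_\alpha .$$

Hence $\tau_\alpha=y(k)^\alpha\tau_0$. By linearity, for every polynomial $g$,

$$\operatorname{Tr}\big(g(N)W\big)=(\mathcal Eg)(y(k))\operatorname{Tr}W .$$

*Step 3: the nonlinear terms.*

Put $R=-i\hat F/h$ and

$$Y(s)=e^{-i(k-s)H/h}\,e^{-is(H+\hat F)/h},\qquad0\le s\le k.$$

The principal symbol of $\hat F$ vanishes to fourth order. So each $Y(s)$ is an FIO whose canonical transformation fixes $0$ with linearization $L^k$, and Lemma 1 applies uniformly in $s$.

We have $Y'(s)=R_sY(s)$, where $R_s=e^{-i(k-s)H/h}Re^{i(k-s)H/h}$. This conjugation acts on Weyl symbols by a linear change of variables and fixes every polynomial in $I$. Thus $hR_s$ and $hR$ have the same Taylor series.

Let $g_r(s)=\operatorname{Tr}(R^rY(s))$. By Lemma 1(a), $g_r'=g_{r+1}$. Since $\hat F^r$ has weight $\ge2r$, Lemma 1(b) gives $g_r=O(h^r)$. Integrating repeatedly, we get for every $J$

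$$\operatorname{Tr}e^{-ik(H+\hat F)/h}=g_0(k)=\sum_{r<J}\frac{k^r}{r!}\operatorname{Tr}(R^rW)+O(h^J).$$

By (5), the Taylor series of $R$ is $\sum_lh^lq_l(N)$. Apply Step 2 to the truncations of its $r$-th power, and Lemma 1(b) to the remainders. This gives $\operatorname{Tr}(R^rW)\sim(\mathcal Eq^r)(y(k))\operatorname{Tr}W$, and (6) follows. ∎

## 4. Reading off the normal form

**Lemma 3.** *(a) The sequences $(k^r\Lambda^k)_{k\ge1}$, for integers $r\ge0$ and $\Lambda\in\mathbb C\setminus0$, are linearly independent.*

*(b) A polynomial $Q(t,y_1,\dots,y_n)$ is determined by the values $Q(k,y(k))$, $k\ge1$.*

*Proof.* (a) The generating function $\sum_{k\ge1}k^r\Lambda^kw^k$ is rational. Its only pole is at $w=1/\Lambda$, and has order $r+1$. Such functions are linearly independent.

(b) Suppose all the values vanish, and that $Q$ has degree at most $D$ in each $y_j$. The polynomial

$$\tilde Q(t,w)=Q\Big(t,\frac1{w_1-1},\dots,\frac1{w_n-1}\Big)\prod_j(w_j-1)^D$$

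vanishes at every point $(k,\lambda_1^k,\dots,\lambda_n^k)$. Its monomials $t^rw^m$ give the sequences $k^r(\lambda^m)^k$, and the numbers $\lambda^m$ are distinct by (1). By (a), $\tilde Q=0$, and so $Q=0$. ∎

**Proposition 4.** *If $\operatorname{Tr}U^k\sim e^{ikS/h}\sum_la_{lk}h^l$, then the $a_{lk}$, $k\ge1$, determine $\mu$, $\epsilon$, $e^{-ic}$ and $F$.*

*Proof.* Put $\eta=e^{2ic}$ and $|m|=\sum_j|m_j|$. The leading term of (6) gives

$$a_{0k}^{-2}=\eta^k\prod_j(\lambda_j^k-2+\lambda_j^{-k})=\sum_{m\in\{-1,0,1\}^n}(-2)^{\,n-|m|}\,(\eta\lambda^m)^k .\tag{7}$$

The bases $\eta\lambda^m$ are distinct by (1). By Lemma 3(a), the sequence determines them together with their coefficients. The only base with coefficient $(-2)^n$ is $\eta$. The bases with coefficient $(-2)^{n-1}$ are the $\eta\lambda_j^{\pm1}$. Dividing gives the spectrum of $L$, and hence $\mu$.

We now know $a_{0k}\prod_j2\sinh(k\mu_j/2)=\epsilon e^{-ikc}$. The cases $k=1,2$ give $e^{-ic}$ and $\epsilon$.

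Finally, define polynomials $Q_l(t,y)$ by $\mathcal Ee^{tq}=1+\sum_{l\ge1}h^lQ_l(t,y)$. By (6),

$$Q_l(k,y(k))=a_{lk}/a_{0k},$$

so $Q_l$ is known by Lemma 3(b). Since $e^{tq}=1+tq+O(t^2)$, the coefficient of $t$ in $Q_l$ is $\mathcal Eq_l$. Let $\beta_{l\alpha}$ be the coefficient of $t\,y^\alpha$ in $Q_l$. Then $q_l=\sum_\alpha\beta_{l\alpha}\binom m\alpha$, and (5) gives

$$\boxed{\;F(\iota,h)=i\sum_{l\ge1}\sum_\alpha\beta_{l\alpha}\,h^{l+1}\binom{i\iota/h-\frac12}{\alpha}.\;}\tag{8}$$

This determines $F$. ∎

## 5. Proofs of the theorems

**Proof of Theorem A.** Fix $\zeta\in\mathbb R$ and put $z=h\zeta$. A phase depending on $z$ becomes

$$\frac{\phi(h\zeta,\cdot)}h=\frac{\phi(0,\cdot)}h+\zeta\int_0^1\partial_z\phi(sh\zeta,\cdot)\,ds .$$

The last term is smooth in $h$, so its exponential can be absorbed into the amplitude. Thus $U(h\zeta)$ is a single elliptic FIO quantizing $\kappa_0$. The same substitution in (2) shows that it has the normal form $G(h\zeta,\iota,h)$.

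Its trace coefficients are obtained from the given data by putting $z=h\zeta$ in (3) and expanding in $h$. So $S(0)$ and Proposition 4 determine $\epsilon$ and, for every $\zeta$, the series $G(h\zeta,\iota,h)$ modulo $2\pi h\mathbb Z$. By continuity in $\zeta$, the ambiguity is a single integer.

The substitution sends distinct monomials $z^p\iota^\alpha h^l$ to distinct monomials $\zeta^p\iota^\alpha h^{l+p}$. Hence $G$ is determined. ∎

**Proof of Theorem B.** By cyclicity, as in Lemma 1(c), $\operatorname{Tr}(M^{k-1}M')=k^{-1}\partial_z\operatorname{Tr}M^k$. Integrate by parts in (4) and put $z=h\zeta$. The term containing $\chi'$ is $O(h^\infty)$, because $f$ is a Schwartz function. Thus

$$\mathcal T(f)=\sum_{0<|k|\le K}\frac1{2\pi ik}\int f'(\zeta)\chi(h\zeta)\operatorname{Tr}M(h\zeta)^k\,d\zeta+O(h^\infty).$$

Let $T=S'(0)$. Hamilton's equations give $T=-\oint_{\gamma(0)}\partial_zp\,dt$, so $T>0$. By (3) and Taylor's formula, on the support of $\chi(h\zeta)$,

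$$\operatorname{Tr}M(h\zeta)^k=e^{ikS(0)/h}\sum_{l<J}b_{lk}(\zeta)h^l+O\big(h^J\langle\zeta\rangle^{2J}\big),$$

where $b_{lk}$ is $e^{ikT\zeta}$ times a polynomial. This proves the expansion of $\mathcal T(f)$, with

$$d_{lk}(f)=\frac1{2\pi ik}\int f'(\zeta)\,b_{lk}(\zeta)\,d\zeta .$$

As $f$ varies, $\widehat{f'}$ ranges over all of $C_c^\infty(\mathbb R\setminus0)$. So $d_{lk}$ determines $\hat b_{lk}$ away from $0$. Since $\hat b_{lk}$ is supported at $kT\ne0$, it determines $b_{lk}$.

The numbers $b_{lk}(\zeta)$ are the trace coefficients of $M(h\zeta)$. These and $S(0)$ are all that the proof of Theorem A used. Hence they determine $G$ and $\epsilon$. ∎

## 6. Two complements

### Finitely many iterates suffice at each order

*For $l\ge1$, the terms of $G$ of degree at most $l+1$ are determined by the iterates $1\le k\le(l+1)(2l+1)^n$.*

A sequence that satisfies a linear recurrence of order $\rho$ vanishes if its first $\rho$ terms do. The difference of two sums of the form (7) satisfies a recurrence of order at most $2\cdot3^n$ (compare [HL]). So that many iterates determine $\mu$, $\epsilon$ and $e^{-ic}$.

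Since $\deg q_j\le j+1\le2j$, the polynomial $Q_l$ has degree at most $l$ in $t$ and at most $2l$ in $y$. For the difference of two candidates for $Q_l$, the sequence $\tilde Q(k,\lambda^k)$ in Lemma 3 therefore satisfies a recurrence of order $(l+1)(2l+1)^n$. This number is at least $2\cdot3^n$. The substitution $z=h\zeta$ preserves degrees, so the claim follows.

### The individual Krein signs are not determined

Formula (6) involves the $\epsilon_j$ only through their product. The resulting ambiguity occurs even for Schrödinger operators. Let

$$P=-h^2\Delta+x_0^2+\omega_1^2x_1^2+\omega_2^2x_2^2-E,$$

where $E>0$, $0<\omega_j<\frac12$, and $1,\omega_1,\omega_2$ are rationally independent. The orbit along the $x_0$-axis has period $\pi$. Separating variables and rescaling $x_1,x_2$ gives

$$M(z)=-e^{i\pi(E+z)/h}\,e^{-2\pi i(\omega_1\Omega_1+\omega_2\Omega_2)/h}.$$

Now replace each $\omega_j$ by $1-\omega_j$. Since $e^{-2\pi i\Omega_j/h}=-1$, the new monodromy operator is given by the same formula with each $\Omega_j$ replaced by $-\Omega_j$.

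The two operators have the same series $G$, with Krein signs $(+,+)$ and $(-,-)$. By (6), their invariants agree for $k\ge1$, and by unitarity also for $k\le-1$. Their Poincaré maps are not symplectically conjugate, because Krein signs are conjugacy invariants.

Thus Theorems A and B cannot be strengthened to give the individual signs. They do give the formal symplectic conjugacy class when the signs are prescribed, as in [ISZ, (1.5)], or when there is at most one elliptic block.
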